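\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Poincar\'e inequality on minimal graphs]
{A direct proof of the Sobolev and Poincar\'e inequalities on minimal graphs over manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a minimal graph over an $n$-dimensional geodesic ball with Ricci curvature $\ge-(n-1)\kappa^2$. Ding proved the $L^1$ Sobolev and Neumann-Poincar\'e inequalities on $M$ by means of integral currents, Ricci limit spaces and dimension reduction. We give a short proof which takes place on one smooth manifold and contains no compactness argument over manifolds or hypersurfaces. It applies the Bochner formula to harmonic extensions of functions on $M$. The constants are effective, and the one in the Neumann-Poincar\'e inequality depends only on $n$ and $\kappa$, not on a lower bound for the volume.
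\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma$ be a complete noncompact Riemannian manifold of dimension $n\ge2$, with $\Ric\ge-(n-1)\kappa^2$ on a geodesic ball $B_2(p)$. Analysis on $B_1(p)$ rests on the two inequalities
\[
\Big(\fint_{B_1(p)}|\phi|^{\frac n{n-1}}\Big)^{\frac{n-1}n}\le C_{n,\kappa}\fint_{B_1(p)}|D\phi|,
\qquad
\fint_{B_1(p)}|\varphi-\bar\varphi|\le C_{n,\kappa}\fint_{B_1(p)}|D\varphi|,
\]
where $\phi$ has compact support and $\bar\varphi$ is the mean of $\varphi$; see Croke \cite{Cr}, Anderson \cite{An} and Buser \cite{Bu}. This paper concerns their counterparts on minimal hypersurfaces, which do not inherit a Ricci bound from the ambient space.

In Euclidean space, the Sobolev inequality is due to Miranda \cite{Mi} for minimal graphs and to Michael-Simon \cite{MS} for general submanifolds. Its extensions to manifolds by Hoffman-Spruck \cite{HS} and Brendle \cite{Br} assume bounds on the sectional curvature. The Neumann-Poincar\'e inequality also requires the hypersurface to be quantitatively connected. Bombieri-Giusti \cite{BG} proved it for area-minimizing boundaries in Euclidean space by compactness and a study of minimizing cones.

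By a \emph{minimal graph} over an open set $\Omega\subset\Sigma$ we mean the graph $M\subset\Sigma\times\R$ of a smooth solution $u$ on $\Omega$ of
\begin{equation}\label{mse}
\dv_\Sigma\Big(\frac{Du}{\sqrt{1+|Du|^2}}\Big)=0.
\end{equation}
We write $\nabla$ for the gradient on $M$. Balls centered on $M$ are balls of $\Sigma\times\R$. Ding \cite[Theorem 1.1]{D} obtained both inequalities on $M$ from lower bounds on the Ricci curvature and the volume alone. We prove that theorem in the following stronger form.

\begin{theorem}\label{main}
For $n\ge2$ and $\kappa\ge0$ there is a constant $\Theta=\Theta(n,\kappa)\ge1$ with the following property. Let $\Sigma$ be an $n$-dimensional smooth complete noncompact manifold with
\[
\Ric\ge-(n-1)\kappa^2\ \text{ on }B_2(p),\qquad \cH^n(B_1(p))\ge v>0,
\]
and let $M$ be a minimal graph over $B_2(p)$ containing $\bar p=(p,0)$. Then every $\phi\in C^1_0(M\cap B_1(\bar p))$ satisfies
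\begin{equation}\label{SobM}
\Big(\int_M|\phi|^{\frac n{n-1}}\Big)^{\frac{n-1}n}\le\Theta v^{-\frac1n}\int_M|\nabla\phi|.
\end{equation}
For every $\varphi\in C^1(M\cap B_1(\bar p))$ and $0<r\le1/\Theta$,
\begin{equation}\label{PoiM}
\int_{M\cap B_r(\bar p)}|\varphi-\bar\varphi_r|\le\Theta r\int_{M\cap B_{\Theta r}(\bar p)}|\nabla\varphi|,
\qquad \bar\varphi_r=\fint_{M\cap B_r(\bar p)}\varphi .
\end{equation}
\end{theorem}

The statement in \cite{D} follows by taking $\Theta_{\kappa,v}=\Theta\max\{1,v^{-1/n}\}$ and $r=1/\Theta_{\kappa,v}$. Note that $v$ does not occur in \eqref{PoiM}. The graph $u=0$ shows that the power of $v$ in \eqref{SobM} is the right one.

The proof in \cite{D} is a chain of arguments by contradiction. It first transfers the theorem of Bombieri-Giusti to almost Euclidean manifolds through integral currents. It then reaches the general case by dimension reduction in Ricci limit spaces, using Cheeger-Colding and Cheeger-Naber theory, a monotonicity formula in metric cones, and the regularity and connectedness theorems of \cite{D1,D2}. We know of no other proof. Recently Deng \cite{De} used partial balayage and the Bochner formula to prove an $L^2$ Michael-Simon inequality for closed hypersurfaces, under nonnegative Ricci curvature and Euclidean volume growth. That result includes neither of the $L^1$ inequalities above.

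Our proof uses no result of \cite{BG,D,D1,D2,De}. The geometric results that we quote are the classical estimates on smooth manifolds listed in \S2. The main point is to show that a function $f$ on $M$ which is nearly a characteristic function, and has small $\int_M|\nabla f|$, is nearly constant on a smaller ball. Fix exponents $\frac{n-1}n<\beta<\alpha<1$. There are three steps.
\begin{enumerate}
\item In \S3, one integration by parts against the calibration shows that the distance $\rho$ from $M$ is almost harmonic.
\item In \S4 we extend $f$ to a harmonic function $h$ on both sides of $M$. Since $\rho$ is almost harmonic, $|Dh\wedge D\rho|$ is almost subharmonic, and its boundary value is $|\nabla f|$. This gives a weighted energy bound for $h$. As a consequence, $f$ can be rounded at a small scale $t$ so that it becomes locally constant outside a set $Z$ whose $t$-neighborhood has volume $O(t^{2+\alpha})$.
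\item In \S5 we take the harmonic extension $k$ of the rounded function. As $M$ is minimal, $|Dk|^\beta$ is a subsolution with zero Neumann data on $M\setminus Z$. Cutting off $Z$ costs only $O(t^{\alpha-\beta})$. So $|Dk|$ is bounded outside a set of small volume, and $f$ is nearly constant on small balls.
\end{enumerate}
A covering argument in \S6 then gives both inequalities.

Several ingredients are borrowed. Harmonic replacement of distance functions, with the resulting Hessian estimate, follows Cheeger-Colding \cite{CC}. The Laplacian of the distance from a minimal boundary is a main tool of Ding \cite{D1,D2} and Mondino-Semola \cite{MoS}. In Euclidean space, Tapiola-Tolsa \cite{TT}, building on work of Hofmann-Mitrea-Taylor, used layer potentials on the two sides of a hypersurface to prove a Poincar\'e inequality on it. Step (2) uses an identity of Rellich type \cite{Rel}. The Neumann condition in step (3) is the boundary computation behind Reilly's formula \cite{Re}, which Choi-Wang \cite{CW} applied to harmonic extensions from minimal hypersurfaces. Subharmonicity of powers $|Dk|^\beta$ with $\beta<1$ goes back to Stein-Weiss \cite{SW}. Coverings like the one in \S6 also occur in \cite{D}.

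\section{Preliminary}

From now on $D$, $\Delta$, $\Hess$ and $\Ric$ refer to $\Sigma\times\R$. In \S\S2--5, $M$ is a minimal graph over an open set $\Omega$, $o$ is a point of $M$, $B_r=B_r(o)$, and we assume
\begin{equation}\label{setting}
B_{1000}\subset\Omega\times\R,\qquad \Ric\ge-1\ \text{ on }B_{1000}.
\end{equation}
In \S6 this will be arranged by scaling.

\smallskip
\noindent\textbf{Notational convention.}
In \S\S2--5 we divide both the volume of $\Sigma\times\R$ and the area of $M$ by $\cH^{n+1}(B_1)$. All integrals refer to these normalized measures. We write $|A|$ for the volume of $A$ and $\sigma(A)$ for the area of $M\cap A$; thus $|B_1|=1$. For a ball $B=B_r(x)$, let $\lambda B=B_{\lambda r}(x)$ and $g_B=\fint_Bg$. The letter $C$ denotes positive constants depending only on $n$. We fix
\[
\alpha=1-\frac1{4n},\qquad\beta=1-\frac1{2n}.
\]

Let $B=B_r(x)$ with $x\in B_{20}$ and $r\le20$. We use the Bishop-Gromov inequality, Buser's inequality \cite{Bu}, the Sobolev inequality, and the Cheng-Yau estimate \cite{CY}:
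\begin{align}
|B|&\le C\lambda^{-n-1}|\lambda B| &&\text{for }0<\lambda\le1,\label{BG}\\
\fint_B|g-g_B|&\le Cr\fint_B|Dg|,\label{Poi}\\
\Big(\fint_B|g|^{\frac{n+1}n}\Big)^{\frac n{n+1}}&\le Cr\fint_B|Dg| &&\text{if $g$ has compact support in $B$},\label{Sob}\\
\sup_B|Dg|&\le Cr^{-1}\sup_{2B}|g| &&\text{if $g$ is harmonic on $2B$}.\label{CY}
\end{align}
Here \eqref{Sob} follows from \eqref{BG} and \eqref{Poi} by \cite[Theorem 5.1]{HK}, since integration along vertical lines gives $\int|g|\le2r\int|Dg|$. By approximation, \eqref{Poi} and \eqref{Sob} hold for functions of bounded variation.

We also use the cut-off functions obtained from the Laplacian comparison and the gradient estimate in \cite[Theorem 6.33]{CC}: there is $\chi\in C_c^\infty(2B)$ with
\begin{equation}\label{cut}
0\le\chi\le1,\qquad\chi=1\text{ on }B,\qquad r|D\chi|+r^2|\Delta\chi|\le C.
\end{equation}
If $g$ is harmonic on $2B$, the Bochner formula gives $\frac12\Delta|Dg|^2\ge|\Hess g|^2-|Dg|^2$. Integrating against $\chi$, we get for every constant $c$
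\begin{equation}\label{Boch}
r^2\int_B|\Hess g|^2\le C\int_{2B}\Big(\big||Dg|^2-c\big|+r^2|Dg|^2\Big).
\end{equation}

Let $\rho=\dist(\cdot,M)$. Then
\begin{equation}\label{Lap}
\Delta\rho\le\rho\qquad\text{on }B_{20}\setminus M\text{ in the sense of distributions}.
\end{equation}
This is the Heintze-Karcher comparison \cite{HeK}. Along a minimizing normal geodesic, $\Delta\rho$ starts at $0$ because $M$ is minimal, and its derivative is at most $-\Ric(D\rho,D\rho)\le1$. The cut locus contributes a nonpositive measure. In particular $\Delta\rho$ is a Radon measure on $B_{20}\setminus M$.

Let $E^\pm=\{(x,z)\in\Omega\times\R:\pm(z-u(x))>0\}$ be the two sides of $M$, and let $E$ denote either of them. On $E^\pm$ put
\[
X=\pm\frac{\partial_z-Du}{\sqrt{1+|Du|^2}}.
\]
This is a unit vector field, $\dv X=0$ by \eqref{mse}, and along $M$ it is the inner normal of $E^\pm$. The divergence theorem for $|g|X$ gives
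\begin{equation}\label{trace}
\int_M|g|\le\int_E|Dg|
\end{equation}
for Lipschitz functions $g$ on $\overline E$ with compact support in $B_{1000}$. So $g\mathbf 1_E$ has total variation at most $2\int_E|Dg|$. If $g$ has compact support in a ball $B$ as above, \eqref{Sob} yields
\begin{equation}\label{SobE}
\Big(\frac1{|B|}\int_E|g|^{\frac{n+1}n}\Big)^{\frac n{n+1}}\le\frac{Cr}{|B|}\int_E|Dg|.
\end{equation}
Here $g$ need not vanish on $M$. The usual density estimates (compare \cite{Gi}) follow.

\begin{lemma}\label{density}
Let $B=B_r(x)$ with $x\in M\cap B_{20}$ and $r\le10$, and let $g\in H^1(2B)$. Then
\begin{gather}
C^{-1}|B|\le r\,\sigma(B)\le C|B|,\label{area}\\
\fint_{M\cap B}|g-g_{2B}|\le Cr\fint_{2B}|Dg|.\label{trPoi}
\end{gather}
Moreover, for every $x\in B_{15}$ and $r\le1$,
\begin{equation}\label{rhoint}
\fint_{B_r(x)}\rho^{-\alpha}\le Cr^{-\alpha};\qquad\text{in particular}\quad\int_{B_{15}}\rho^{-\alpha}\le C.
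\end{equation}
\end{lemma}

\begin{proof}
The upper bound in \eqref{area} is \eqref{trace} for the function $\chi$ of \eqref{cut}. For the lower bound, let $V(s)=|E\cap B_s(x)|/|B|>0$. Applying \eqref{SobE} to Lipschitz approximations of $\mathbf 1_{B_s(x)}$ gives $V^{n/(n+1)}\le CrV'$ for almost every $s<r$. Hence $V(r)\ge1/C$. This holds for both sides of $M$, so \eqref{Poi} for $\mathbf 1_E$ gives $|B|\le Cr\sigma(B)$.

To get \eqref{trPoi}, apply \eqref{trace} to $\chi(g-g_{2B})$ and use \eqref{Poi} and \eqref{area}.

For \eqref{rhoint}, let $s\le r$ and let $\{y_i\}$ be a maximal $2s$-separated subset of $M\cap B_{2r}(x)$. The balls $B_{3s}(y_i)$ cover $\{\rho<s\}\cap B_r(x)$. If this set is not empty, \eqref{BG} and \eqref{area} bound its volume by
\[
Cs\sum_i\sigma(B_s(y_i))\le Cs\,\sigma(B_{5r}(y_1))\le C\frac sr|B_r(x)|.
\]
Since $\alpha<1$, integration in $s$ gives \eqref{rhoint}.
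\end{proof}

\section{Distance functions from minimal graphs}

The calibration $X$ turns the one-sided bound \eqref{Lap} into a two-sided bound.

\begin{lemma}\label{almostharm}
We have $\displaystyle\int_{B_{12}\setminus M}\rho^{-1-\alpha}\,d|\Delta\rho|\le C$.
\end{lemma}

\begin{proof}
On $E$ let $Y=D\rho-X$. Near $M$ this field is smooth up to the boundary, and it vanishes on $M$. Also $\dv Y=\Delta\rho$, and $\ip Y{D\rho}=\frac12|Y|^2$ almost everywhere, since $D\rho$ and $X$ are unit vectors. Let $\eta\in C_c^\infty(B_{13})$ satisfy $0\le\eta\le1$, $\eta=1$ on $B_{12}$ and $|D\eta|\le2$. For $\delta>0$ put $\psi=(\rho+\delta)^{-1-\alpha}$. Then
\begin{align*}
-\int_E\eta^2\psi\,d(\Delta\rho)=\int_E\ip Y{D(\eta^2\psi)}
&\le\int_E\Big(2\eta|D\eta||Y|-\frac{\eta^2|Y|^2}{2(\rho+\delta)}\Big)\psi\\
&\le2\int_E|D\eta|^2\rho^{-\alpha}.
\end{align*}
By \eqref{Lap}, $|\Delta\rho|\le2\rho-\Delta\rho$ as measures. Now use \eqref{rhoint} and let $\delta\to0$.
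\end{proof}

We use a Whitney cover of $B_6\setminus M$, constructed in the Appendix. It consists of balls $Q_j=B_{r_j}(x_j)$ with $x_j\in B_6\setminus M$ and $r_j=\rho(x_j)/10$. The balls $8Q_j$ lie in $B_{12}\setminus M$ and have overlap at most $C$, and $2r_j\le\rho\le18r_j$ on $8Q_j$. There are nonnegative functions $\chi_j\in C_c^\infty(2Q_j)$ with
\begin{equation}\label{partition}
\sum_j\chi_j=1\ \text{ on }B_6\setminus M,\qquad \chi_j+r_j|D\chi_j|+r_j^2|\Delta\chi_j|\le C.
\end{equation}
On each of these balls we replace $\rho$ by a harmonic function.

\begin{lemma}\label{replace}
There are harmonic functions $b_j$ on $8Q_j$, with $2r_j\le b_j\le18r_j$ and with $|Db_j|\le C$ on $4Q_j$, such that the errors
\[
e_j=r_j+r_j^{-1}|\rho-b_j|+|D\rho-Db_j|+r_j|\Hess b_j|
\]
satisfy $\displaystyle\sum_jr_j^{-2-\alpha}\int_{2Q_j}e_j^2\le C$.
\end{lemma}

\begin{proof}
We drop the index $j$. Let $b$ be the harmonic function with $g=\rho-b\in H^1_0(8Q)$. The bounds on $b$ and $Db$ follow from the maximum principle and \eqref{CY}. Put $\mu=|\Delta\rho|(8Q)$ and $\lambda=r\fint_{8Q}|Dg|$. We claim that
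\begin{equation}\label{L1}
\int_{8Q}\big(r^{-1}|g|+|Dg|\big)\le Cr\mu.
\end{equation}
We may assume $\lambda>0$. As in \cite{BoG}, test $\Delta g=\Delta\rho$ with $\int_0^g(\lambda+|s|)^{-1-1/n}ds$. This function lies in $H^1_0(8Q)$ and is bounded by $n\lambda^{-1/n}$, so
\[
\int_{8Q}\frac{|Dg|^2}{(\lambda+|g|)^{1+1/n}}\le n\lambda^{-1/n}\mu.
\]
By \eqref{Sob}, $\fint_{8Q}(\lambda+|g|)^{1+1/n}\le C\lambda^{1+1/n}$. The Cauchy-Schwarz inequality now gives $(\lambda/r)^2\le C\lambda\mu/|8Q|$. Together with $\fint_{8Q}|g|\le C\lambda$, this proves \eqref{L1}.

On $4Q$ we have $r^{-1}|g|+|Dg|\le C$ and $\big||Db|^2-1\big|\le C|Dg|$. So \eqref{L1}, and \eqref{Boch} for $b$ with $c=1$, give
\[
\int_{2Q}e^2\le C\big(r\mu+r^2|Q|\big).
\]
Multiply by $r^{-2-\alpha}$, sum over the balls, and apply Lemma \ref{almostharm} and \eqref{rhoint}.
\end{proof}

\section{Harmonic extensions of functions on minimal graphs}

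Let $f\in C^\infty(M)$ with $0\le f\le1$, and extend $f$ to $\Omega\times\R$ as a constant on vertical lines. Its \emph{harmonic extension} $h$ is the minimizer of the Dirichlet integral in $f+H^1_0(B_{12}\setminus M)$. Then $0\le h\le1$, and $h$ is harmonic on $B_{12}\setminus M$. By local boundary regularity \cite{GT}, $h$ is smooth up to $M\cap B_{12}$ from each side and equals $f$ there. By \eqref{CY},
\begin{equation}\label{gradh}
|Dh|\le C_0/\rho\qquad\text{on every }4Q_j,\text{ hence on }B_6\setminus M,
\end{equation}
where $C_0=C_0(n)$. For $0<t<1$ define
\[
a(s)=\frac1{t^\alpha+s^\alpha},\qquad\omega(s)=-sa'(s)=\alpha s^\alpha a(s)^2.
\]

\begin{lemma}\label{energy}
For every $0<t<1$,
\[
\int_{B_3}\omega(\rho)|Dh|^2\le C\Big(1+t^{-\alpha}\int_{M\cap B_{12}}|\nabla f|\Big).
\]
\end{lemma}

\begin{proof}
Let $\Phi(s)=\int_0^sa$ and $\Psi(s)=\int_0^s\omega$. The function $a$ decreases and $s^\alpha a$ increases, so $a$ takes comparable values at comparable arguments. Uniformly in $t$ we have
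\begin{equation}\label{weights}
\omega\le a\le\min\{s^{-\alpha},t^{-\alpha}\},\qquad s^2|a''|\le Ca,\qquad 0\le\Psi\le\Phi\le Csa.
\end{equation}
These functions are evaluated at $\rho$ unless another argument is shown.

Let $\eta\in C_c^\infty(B_6)$ be the cut-off function \eqref{cut} for $B_3$. Put
\[
I=\int\eta^2\omega|Dh|^2<\infty,\qquad w=|Dh\wedge D\rho|=\big(|Dh|^2-\ip{Dh}{D\rho}^2\big)^{1/2}.
\]
Since $h$ is harmonic, the symmetric tensor
\[
T(V,W)=2\ip{Dh}V\ip{Dh}W-|Dh|^2\ip VW
\]
is divergence free off $M$. Note that $T(D\rho,D\rho)=|Dh|^2-2w^2$. Consider the following linear functionals of $\zeta\in C_c^\infty(B_{12}\setminus M)$:
\begin{align*}
\cA(\zeta)&=\int w\Big(\frac\omega\rho\,\zeta-2a\ip{D\rho}{D\zeta}-\Phi\Delta\zeta\Big),\\
\cB(\zeta)&=\int T\big(D\rho,D(\Psi\zeta)\big)=\int\omega\big(|Dh|^2-2w^2\big)\zeta+\int\Psi\,T(D\rho,D\zeta).
\end{align*}
We bound them from above on each Whitney ball, and then sum.

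\smallskip
\emph{Step 1: one ball.} Let $\zeta_j=\eta^2\chi_j$ and $\theta_j=(\eta(x_j)+r_j)\,a(r_j)/r_j$. We claim that
\begin{equation}\label{local}
\max\{\cA(\zeta_j),\cB(\zeta_j)\}\le C\theta_j\|Dh\|_{L^2(4Q_j)}\|e_j\|_{L^2(2Q_j)}.
\end{equation}
Write $r,b,e,\theta$ for $r_j,b_j,e_j,\theta_j$. By \eqref{partition},
\begin{equation}\label{zetaj}
\zeta_j+r|D\zeta_j|+r^2|\Delta\zeta_j|\le C(\eta(x_j)+r).
\end{equation}
As $h$ and $b$ are harmonic, the rough Laplacian of the $2$-vector $\Xi=Dh\wedge Db$ is
\[
\Delta\Xi=\Ric(Dh)\wedge Db+Dh\wedge\Ric(Db)+2\sum_iD_iDh\wedge D_iDb.
\]
Where $\Xi\ne0$, the inner product of the first two terms with $\Xi$ is $|\Xi|^2$ times the trace of $\Ric$ on the plane spanned by $Dh$ and $Db$. It is therefore at least $-2|\Xi|^2$. By Kato's inequality,
\begin{equation}\label{wedge}
\Delta|\Xi|\ge-2|\Xi|-2|\Hess h||\Hess b|
\end{equation}
in the sense of distributions. We test this with $\Phi(b)\zeta_j$, whose Laplacian is
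\[
\widetilde L=a'(b)|Db|^2\zeta_j+2a(b)\ip{Db}{D\zeta_j}+\Phi(b)\Delta\zeta_j.
\]
Let $L$ be the right-hand side with $\rho$ in place of $b$, so that $\cA(\zeta_j)=-\int wL$. From \eqref{weights}, \eqref{zetaj} and Lemma \ref{replace}, on $2Q_j$ we have
\begin{gather*}
\Phi(b)\zeta_j\le Cr^2\theta,\qquad|L|\le C\theta,\qquad|L-\widetilde L|\le C\theta e,\\
|\Xi|\le C|Dh|,\qquad\big|w-|\Xi|\big|\le|Dh|e.
\end{gather*}
Using \eqref{wedge} and $r^2\le e$, we obtain
\[
\cA(\zeta_j)\le-\int|\Xi|\widetilde L+C\theta\int_{2Q_j}|Dh|e
\le C\theta\int_{2Q_j}\big(|Dh|+r|\Hess h|\big)e.
\]
The Cauchy-Schwarz inequality, and \eqref{Boch} for $h$ with $c=0$, give \eqref{local} for $\cA$.

For $\cB$, the equation $\dv T=0$ gives
\[
\cB(\zeta_j)=\int T\big(D\rho-Db,D(\Psi\zeta_j)\big)-\int\Psi\zeta_j\ip T{\Hess b}.
\]
Here $|T|\le C|Dh|/r$ by \eqref{gradh}, and $\Psi\zeta_j+r|D(\Psi\zeta_j)|\le Cr^2\theta$. Hence $\cB(\zeta_j)\le C\theta\int_{2Q_j}|Dh|e$, and \eqref{local} is proved.

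\smallskip
\emph{Step 2: summation.} On $4Q_j$, by \eqref{gradh} and \eqref{weights},
\[
\theta_j^2r_j^{2+\alpha}|Dh|^2\le C(\eta^2+\rho^2)\,\omega|Dh|^2\le C\eta^2\omega|Dh|^2+C\rho^{-\alpha}.
\]
For small $\delta>0$ let $\zeta$ be the finite sum $\sum_{r_j\ge\delta}\zeta_j$. By \eqref{local}, the Cauchy-Schwarz inequality, Lemma \ref{replace} and \eqref{rhoint},
\begin{equation}\label{global}
\max\{\cA(\zeta),\cB(\zeta)\}\le C(I+1)^{1/2}.
\end{equation}
Since $w^2\le C_0w/\rho$, the definitions of $\cA$ and $\cB$ give
\begin{equation}\label{combine}
\int\omega|Dh|^2\zeta\le\cB(\zeta)+2C_0\cA(\zeta)
+C\int a\big(w+\rho|Dh|^2\big)\big(|D\zeta|+\rho|\Delta\zeta|\big).
\end{equation}
We have $\zeta=\eta^2$ outside the layer $\Lambda_\delta=B_6\cap\{\rho\le12\delta\}$, and
\[
|D\zeta|+\rho|\Delta\zeta|\le C\big(\eta+\rho+\delta^{-1}\mathbf 1_{\Lambda_\delta}\big).
\]
Also $w+\rho|Dh|^2\le C|Dh|$ on $B_6$. So the last integral in \eqref{combine} is at most
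\[
C\int_{B_6}a|Dh|(\eta+\rho)+\frac{Ct^{-\alpha}}\delta\int_{\Lambda_\delta}\big(w+\rho|Dh|^2\big).
\]
The first term is at most $C(I^{1/2}+1)$ by \eqref{rhoint}, because $a^2/\omega=\rho^{-\alpha}/\alpha$ and $a\rho|Dh|\le C\rho^{-\alpha}$. In the second term, the integrand extends continuously to $M$ from each side, with value $|\nabla f|$. Letting $\delta\to0$ in \eqref{combine} and using \eqref{global}, we find
\[
I\le C(I+1)^{1/2}+Ct^{-\alpha}\int_{M\cap B_{12}}|\nabla f|.
\]
As $I$ is finite, the lemma follows.
\end{proof}

\section{Functions of small variation on minimal graphs}

We can now prove that $M$ is quantitatively connected.

\begin{theorem}\label{connected}
For every $\epsilon>0$ there are $r_0\in(0,\frac12)$ and $\delta_0>0$, depending only on $n$ and $\epsilon$, with the following property. Assume \eqref{setting}. If $f\in C^\infty(M)$, $0\le f\le1$, and
\[
\int_{M\cap B_{12}}\big(|\nabla f|+f(1-f)\big)\le\delta_0,
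\]
then $\fint_{M\cap B_{r_0}}|f-c|\le\epsilon$ for some constant $c$.
\end{theorem}

\begin{proof}
Let $\delta_0=t^2$, where $t\in(0,\frac1{10})$ will be chosen at the end. By Lemma \ref{energy}, the harmonic extension $h$ of $f$ satisfies $\int_{B_3}\omega(\rho)|Dh|^2\le C$.

\smallskip
\emph{Step 1: rounding at scale $t$.} For $x\in\overline{B_2}$ let $J(x)=\fint_{B_{2t}(x)}|Dh|$. Since $1/\omega(\rho)\le C(t^{2\alpha}\rho^{-\alpha}+\rho^\alpha)$, the Cauchy-Schwarz inequality and \eqref{rhoint} give
\[
J(x)^2\le C(t+\rho(x))^\alpha\fint_{B_{2t}(x)}\omega(\rho)|Dh|^2.
\]
By Fubini's theorem and \eqref{BG}, it follows that
\begin{equation}\label{J}
\int_{B_2}J^2\le C,\qquad\sum_i|B_t(y_i)|\,J(y_i)^2\le Ct^\alpha
\end{equation}
for every $t$-separated set $\{y_i\}\subset M\cap\overline{B_2}$.

Let $\bar h(x)$ be the mean of $h$ with respect to the weight $(t-\dist(x,\cdot))_+$. This weight is $1$-Lipschitz in $x$, and its integral is at least $t|B_t(x)|/C$. So $\bar h$ is Lipschitz, and for $x\in\overline{B_2}$ we have on $B_t(x)$
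\begin{equation}\label{mollify}
|\bar h-h_{B_{2t}(x)}|+t|D\bar h|\le C\fint_{B_{2t}(x)}|h-h_{B_{2t}(x)}|\le C\min\{1,tJ(x)\},
\end{equation}
by \eqref{Poi}. If also $x\in M$, then \eqref{trPoi} gives
\begin{equation}\label{close}
\fint_{M\cap B_t(x)}\big(|f-\bar h|+|f-\bar h(x)|\big)\le CtJ(x).
\end{equation}
Sum this over a maximal $t$-separated set $\{y_i\}\subset M\cap\overline{B_2}$. By \eqref{area} and \eqref{J},
\[
\int_{M\cap B_2}|f-\bar h|\le C\sum_i|B_t(y_i)|J(y_i)\le Ct^{\alpha/2}.
\]
Now define
\[
G=\min\{1,(3\bar h-1)_+\},\qquad Z=\big\{x\in M\cap\overline{B_2}:\tfrac13\le\bar h(x)\le\tfrac23\big\}.
\]
The function $G$ is constant near each point of $(M\cap B_2)\setminus Z$. On $M$ we have $|f-G|\le2f(1-f)+3|f-\bar h|$. With \eqref{J} and \eqref{mollify}, this gives
\begin{equation}\label{G}
\int_{M\cap B_2}|f-G|\le Ct^{\alpha/2},\qquad\int_{B_2}|DG|^2\le C,\qquad|DG|\le\frac Ct\ \text{ on }B_2.
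\end{equation}

For $x\in Z$, \eqref{close} shows that
\[
\tfrac29\le\bar h(x)(1-\bar h(x))\le\fint_{M\cap B_t(x)}f(1-f)+CtJ(x).
\]
One of the last two terms is at least $\frac19$. Therefore, by \eqref{area},
\[
|B_t(x)|\le Ct\int_{M\cap B_t(x)}f(1-f)+Ct^2|B_t(x)|J(x)^2.
\]
Let $Z_s$ be the $s$-neighborhood of $Z$ in $\Sigma\times\R$. Summing over a maximal $t$-separated subset of $Z$ and using \eqref{J}, we get
\begin{equation}\label{Z}
|Z_{3t}|\le Ct^{2+\alpha}.
\end{equation}

\smallskip
\emph{Step 2: a Neumann subsolution.} Let $k$ minimize the Dirichlet integral in $G+H^1_0(B_2\setminus M)$. Then $0\le k\le1$, and $\int_{B_2}|Dk|^2\le C$ by \eqref{G}. Take a $t^{-1}$-Lipschitz function $\xi$ with values in $[0,1]$, equal to $1$ on $Z_{2t}$ and to $0$ outside $Z_{3t}$. Testing $\Delta k=0$ with $\xi^2(k-G)$, and using \eqref{G} and \eqref{Z}, gives
\[
\int_{B_2\cap Z_{2t}}|Dk|^2\le C\int_{B_2}\big(\xi^2|DG|^2+|D\xi|^2\big)\le Ct^\alpha.
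\]
Put $y=|Dk|^{\beta/2}$ and $\tau=t^{\alpha-\beta}$. Since $y^2\le t^{-\beta}(1+t^2|Dk|^2)$, we obtain
\begin{equation}\label{cost}
t^{-2}\int_{B_2\cap Z_{2t}}y^2\le C\tau.
\end{equation}

Fix a side $E$. Where $Dk\ne0$, the tracelessness of $\Hess k$ gives the refined Kato inequality $|\Hess k|^2\ge(1+\frac1n)\big|D|Dk|\big|^2$. The Bochner formula then gives
\[
|Dk|\,\Delta|Dk|\ge\tfrac1n\big|D|Dk|\big|^2-|Dk|^2.
\]
As $\beta-1+\frac1n=\frac1{2n}$, it follows that $\Delta y^2\ge\frac2{n\beta}|Dy|^2-\beta y^2$. Hence
\begin{equation}\label{suby}
y\Delta y\ge-\big(1-\tfrac1n\big)|Dy|^2-y^2\qquad\text{where }y>0.
\end{equation}
Near a point of $(M\cap B_2)\setminus Z$, the function $k$ is constant on $M$, and so it is smooth up to $M$. Let $\nu$ be the unit normal. There $Dk=(\partial_\nu k)\nu$. Since $M$ is minimal, $\Hess k(\nu,\nu)=\Delta k-\Delta_Mk=0$. Thus
\begin{equation}\label{Neumann}
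\partial_\nu|Dk|^2=2(\partial_\nu k)\Hess k(\nu,\nu)=0\qquad\text{on }(M\cap B_2)\setminus Z.
\end{equation}

Let $\ell>0$, let $\zeta$ be Lipschitz with compact support in $B_2\setminus Z$, and put $g=\zeta(y-\ell)_+$. Multiply \eqref{suby} by $\zeta^2(y-\ell)_+/y$ and integrate by parts on $E$. By \eqref{Neumann} there is no boundary term, and we get
\[
\frac1n\int_{E\cap\{y>\ell\}}\zeta^2|Dy|^2\le\int_{E\cap\{y>\ell\}}\big(2|\zeta||D\zeta|\,y|Dy|+\zeta^2y^2\big).
\]
Hence $\int_E|Dg|^2\le C\int_{E\cap\{y>\ell\}}(\zeta^2+|D\zeta|^2)y^2$. On the other hand, H\"older's inequality and \eqref{SobE} for $g^2$ give
\[
\|g\|_{L^2(E)}^2\le C|E\cap\{g\ne0\}|^{\frac1{n+1}}\|g\|_{L^2(E)}\|Dg\|_{L^2(E)}.
\]
With $\gamma=\frac2{n+1}$, we conclude that
\begin{equation}\label{DG}
\int_E\zeta^2(y-\ell)_+^2\le C|E\cap\{g\ne0\}|^\gamma\int_{E\cap\{y>\ell\}}\big(\zeta^2+|D\zeta|^2\big)y^2.
\end{equation}

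\smallskip
\emph{Step 3: De Giorgi iteration.} For $\lambda>0$ and $i\ge0$, let $s_i=1+2^{-i}$, $\ell_i=(1-2^{-i})\lambda$ and
\[
A_i=\tau+\int_{E\cap B_{s_i}}(y-\ell_i)_+^2.
\]
On $U_i=E\cap B_{s_i}\cap\{y>\ell_{i+1}\}$, both $\lambda$ and $y$ are at most $2^{i+2}(y-\ell_i)$. So
\[
\lambda^2|U_i|+\int_{U_i}y^2\le C4^iA_i.
\]
Apply \eqref{DG} with $\ell=\ell_{i+1}$, taking for $\zeta$ a product of two functions with values in $[0,1]$. The first is $2^{i+2}$-Lipschitz, equals $1$ on $B_{s_{i+1}}$, and has compact support in $B_{s_i}$. The second is $t^{-1}$-Lipschitz, vanishes on $Z_t$, and equals $1$ outside $Z_{2t}$. By \eqref{cost}, there is $C_1=C_1(n)\ge2$ such that
\[
A_0\le C_1,\qquad A_{i+1}\le C_1\tau+C_1^{i+1}\lambda^{-2\gamma}A_i^{1+\gamma}.
\]
Let $q=C_1^{-1/\gamma}$, and fix $\lambda=\lambda(n)$ by $\lambda^{2\gamma}=(2C_1)^{1+\gamma}/q$. By induction, $A_i\le2C_1q^i$ for all $i$ with $q^i\ge\tau$. The last such $i$ gives $\int_{E\cap B_1}(y-\lambda)_+^2\le C\tau$.

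This holds on both sides of $M$. So $|Dk|\le(\lambda+1)^{2/\beta}$ on $B_1$ outside a set of volume at most $C\tau$. Since $\int_{B_2}|Dk|^2\le C$, for $r<\frac12$ we have
\[
\int_{B_{2r}}|Dk|\le C|B_{2r}|+C\tau^{1/2}.
\]
The trace of $k$ on $M$ is $G$. Also $|B_r|\ge r^{n+1}/C$ and $\sigma(B_r)\ge r^n/C$. Therefore \eqref{trPoi} and \eqref{G} give
\[
\fint_{M\cap B_r}|f-k_{B_{2r}}|\le C\big(r+r^{-n}t^{(\alpha-\beta)/2}\big).
\]
Choose first $r=r_0$ and then $t$ so that the right-hand side is at most $\epsilon$.
\end{proof}

\section{Sobolev and Poincar\'e inequalities on minimal graphs}

Let $\Sigma$ and $M$ be as in Theorem \ref{main}. Measures are no longer normalized, so $\sigma(A)=\cH^n(M\cap A)$. We write $C_\kappa$ for constants depending only on $n$ and $\kappa$.

Put $R_*=10^{-4}(1+n\kappa)^{-1}$. If $x\in M\cap B_{3/2}(\bar p)$ and $R\le R_*$, then \eqref{setting} holds with $o=x$ after dividing lengths by $R$. So \eqref{BG} and \eqref{area} give constants $C_*=C_*(n)\ge1$ and $c_\kappa=c(n,\kappa)>0$ with
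\begin{equation}\label{doubling}
\sigma(B_{10R}(x))\le C_*\sigma(B_R(x)),\qquad\sigma(B_R(x))\ge\frac{\cH^{n+1}(B_R(x))}{CR}\ge c_\kappa vR^n.
\end{equation}
The last inequality is the Bishop-Gromov inequality in $\Sigma$, applied to $B_1(p)$ and then along a chain of balls of radius $\frac14$ from $p$ to the projection of $x$.

Fix $\epsilon=1/(2C_*)$. Call $S\subset M$ \emph{regular} if $S=\{\varphi>c\}$ for some $\varphi\in C^\infty(M)$ and some regular value $c$ of $\varphi$. Its boundary $\partial S$ is taken in $M$.

\begin{lemma}\label{cover}
There is $K=K(n)\ge1$ with the following property. Let $S$ be regular and $0<s\le R_*/K$. Let $F\subset S\cap B_1(\bar p)$ be a Borel set such that
\begin{equation}\label{notfull}
\sigma(B_s(x)\setminus S)\ge\epsilon\,\sigma(B_s(x))
\end{equation}
for all $x\in F$. Then $\sigma(F)\le Cs\,\cH^{n-1}\big(\partial S\cap\bigcup_{x\in F}B_{Ks}(x)\big)$.
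\end{lemma}

\begin{proof}
Let $r_0,\delta_0$ be given by Theorem \ref{connected} for $\epsilon/2$, and let $K=13/r_0$. For $x\in F$ let $s_x$ be the smallest of the radii $s,s/2,s/4,\dots$ at which \eqref{notfull} holds. It exists because $S$ is open. Since \eqref{notfull} fails at $s_x/2$, \eqref{doubling} gives
\[
\sigma(S\cap B_{s_x}(x))\ge\tfrac12\sigma(B_{s_x/2}(x))\ge\epsilon\,\sigma(B_{s_x}(x)).
\]
Thus $\fint_{M\cap B_{s_x}(x)}|\mathbf 1_S-c'|\ge\epsilon$ for every constant $c'$.

Write $S=\{\varphi>c\}$ and let $f_i=\vartheta(i(\varphi-c))$, where $\vartheta$ is smooth and nondecreasing, $\vartheta=0$ on $(-\infty,0]$ and $\vartheta=1$ on $[1,\infty)$. Then $f_i\to\mathbf 1_S$ and $f_i(1-f_i)\to0$ locally in $L^1$. The measures $|\nabla f_i|\,d\sigma$ converge weakly to the restriction of $\cH^{n-1}$ to $\partial S$. For large $i$, the conclusion of Theorem \ref{connected} fails for $f_i$ at the center $x$ and the scale $R=s_x/r_0$. Hence so does its smallness hypothesis. Letting $i\to\infty$ and scaling back, we get
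\[
\cH^{n-1}(\partial S\cap B_{13R}(x))\ge\delta_0R^{-2}\cH^{n+1}(B_R(x)).
\]
Since $13R=Ks_x$, \eqref{area} and \eqref{doubling} turn this into
\[
\sigma(B_{5Ks_x}(x))\le Cs\,\cH^{n-1}(\partial S\cap B_{Ks_x}(x)).
\]
By Vitali's lemma, there is a disjoint subfamily of the balls $B_{Ks_x}(x)$ whose fivefold enlargements cover $F$. Summing over it proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first prove \eqref{PoiM}. Let $r\le R_*/(2K)$, so that $3Kr<\frac12$. After cutting off outside $B_{1/2}(\bar p)$ and approximating in $C^1$, we may assume $\varphi\in C^\infty(M)$. Let $m$ be a median of $\varphi$ on $M\cap B_r(\bar p)$. By Sard's theorem, $S=\{\pm(\varphi-m)>c\}$ is regular for almost every $c>0$. For $x\in F=S\cap B_r(\bar p)$ we have
\[
\sigma(B_{2r}(x)\setminus S)\ge\tfrac12\sigma(B_r(\bar p))\ge\epsilon\,\sigma(B_{3r}(\bar p))\ge\epsilon\,\sigma(B_{2r}(x)).
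\]
Lemma \ref{cover} with $s=2r$ gives $\sigma(S\cap B_r(\bar p))\le Cr\,\cH^{n-1}(\partial S\cap B_{3Kr}(\bar p))$. Integrating in $c$ with the co-area formula, for both signs, we obtain
\[
\int_{M\cap B_r(\bar p)}|\varphi-\bar\varphi_r|\le2\int_{M\cap B_r(\bar p)}|\varphi-m|\le Cr\int_{M\cap B_{3Kr}(\bar p)}|\nabla\varphi|.
\]
This proves \eqref{PoiM} for all sufficiently large $\Theta=\Theta(n,\kappa)$.

For \eqref{SobM} we may assume that $\phi$ is smooth. By the co-area formula and Minkowski's inequality, applied to the sets $\{\pm\phi>c\}$, it suffices to prove
\begin{equation}\label{iso}
\sigma(S)^{\frac{n-1}n}\le C_\kappa v^{-\frac1n}\cH^{n-1}(\partial S)
\end{equation}
for nonempty regular sets $S$ with compact closure in $M\cap B_1(\bar p)$. Define $s$ by $c_\kappa vs^n=2\sigma(S)$. Then \eqref{iso} is equivalent to $\sigma(S)\le C_\kappa s\,\cH^{n-1}(\partial S)$.

If $s\le R_*/K$, then $\sigma(B_s(x))\ge2\sigma(S)$ for all $x\in S$ by \eqref{doubling}. So Lemma \ref{cover} applies with $F=S$ and gives the required bound.

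If $s>R_*/K$, it is enough to show that $\sigma(S)\le C_\kappa\cH^{n-1}(\partial S)$, which follows from a classical argument for graphs. The height $u$ is harmonic on $M$, and $|u|,|\nabla u|\le1$ on $\overline S$. Hence $\int_S|\nabla u|^2\le\cH^{n-1}(\partial S)$. Next, $1-|\nabla u|^2=(1+|Du|^2)^{-1}$ is at most the Jacobian of the projection $\pi:M\to\Sigma$. Therefore
\[
\sigma(S)\le\cH^{n-1}(\partial S)+\cH^n(\pi(S)).
\]
Finally, since $\pi(S)\subset B_1(p)$ and $\pi$ is $1$-Lipschitz,
\[
\cH^n(\pi(S))\le C_\kappa\cH^{n-1}(\partial\pi(S))\le C_\kappa\cH^{n-1}(\partial S).
\]
The first inequality here is the linear isoperimetric inequality on $B_1(p)$. To verify it, let $d$ be the distance in $\Sigma$ from $\partial B_{3/2}(p)$, a nonempty set because $\Sigma$ is noncompact. On $B_1(p)$ we have $\frac12\le d\le\frac52$, so $\Delta_\Sigma d\le C_\kappa$ weakly by the Laplacian comparison. Thus $\Delta_\Sigma e^{-Ld}\ge e^{-5L/2}$ weakly for some $L=L(n,\kappa)$. Testing with approximations of $\mathbf 1_{\pi(S)}$ gives the inequality. This proves \eqref{iso}, and with it the theorem.
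\end{proof}

\section{Appendix}

\begin{lemma}
Under \eqref{setting}, there are balls $Q_j$ and functions $\chi_j$ with the properties stated in \S3.
\end{lemma}

\begin{proof}
Let $r(x)=\rho(x)/10$, a $\frac1{10}$-Lipschitz function. Choose a maximal disjoint family of balls $B_{r(x_j)/3}(x_j)$ with $x_j\in B_6\setminus M$, and put $r_j=r(x_j)$ and $Q_j=B_{r_j}(x_j)$. By maximality, every $x\in B_6\setminus M$ satisfies $\dist(x,x_j)<(r(x)+r_j)/3$ for some $j$, which implies $x\in Q_j$.

On $8Q_j$ we have $2r_j\le\rho\le18r_j$, and $8Q_j\subset B_{12}$ because $r_j<\frac35$. So the balls $8Q_j$ containing a given point have comparable radii, and by \eqref{BG} there are at most $C$ of them. Let $\tilde\chi_j$ be the cut-off function \eqref{cut} for $Q_j$, and set $\chi_j=\tilde\chi_j\prod_{i<j}(1-\tilde\chi_i)$. Then $\sum_j\chi_j=1-\prod_j(1-\tilde\chi_j)=1$ on $\bigcup_jQ_j$. Near a point of $2Q_j$, at most $C$ factors of $\chi_j$ differ from $1$, and their radii are comparable to $r_j$. This gives \eqref{partition}.
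\end{proof}

\end{document}
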